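\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Fr}{\mathcal{F}_{\mathrm{ref}}}
\newcommand{\lst}{\mathtt{list}\,}
\newcommand{\rf}{\mathtt{ref}\,}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\triangleright}

\title{Isomorphisms of polymorphic types with higher-order references}
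\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isomorphism of types, up to observational equivalence, in
call-by-value System F with sums, products, existential types and
higher-order references. Programs use references freely; the types being
compared are closed and contain no reference type. We prove that two such
types are isomorphic exactly when their game trees are computably
isomorphic. Because of parametricity, these isomorphisms need not respect
the shape of types. We show nevertheless that isomorphism is decidable, at
all ranks, by reducing every game to a unique finite minimal presentation.
When list types are added, the problem becomes $\Sigma^0_3$-complete, and
it is undecidable already at rank one. Hence the isomorphisms of a
language with polymorphism, lists and references have no recursively
enumerable axiomatization.
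\end{abstract}

\section{Introduction}

Two types are isomorphic when there are conversions between them that
compose to the identity in both directions. The subject began with pure
$\lambda$-calculi under $\beta\eta$-equality \cite{BL}, and it acquired a
practical purpose when Rittri used types modulo isomorphism as keys for
searching libraries \cite{Rittri}. Libraries are polymorphic, and Di Cosmo
accordingly gave complete and decidable theories for the second-order
$\lambda$-calculus and for the pure core of ML \cite{DC95,DC93}.

Libraries are also written in languages with state, where the relevant
equality is observational equivalence. Game semantics gives access to this
setting. Laurent \cite{Laurent} showed that isomorphisms of innocent, or
merely visible, strategies induce isomorphisms of the forests underlying
the games, and de Lataillade \cite{dL} extended the method to second-order
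calculi without state. Clairambault \cite{Cl} removed the visibility
assumption for finitely branching games. He deduced a finite equational
theory for a finitary \emph{monomorphic} language with higher-order
references.

This leaves the question that motivates \cite{Cl}: which types are
isomorphic when a language has both polymorphism and state? Observational
equivalence now includes parametricity, and isomorphic types need no longer
look alike. For instance,
\begin{equation}\label{eq:yoneda}
\exists\alpha.\,(1\to\alpha)\times(\alpha\to1)\ \simeq\ 1\to(1\to1).
\end{equation}
Pistone and Tranchini \cite{PT} study such ``Yoneda'' isomorphisms in pure
System F, and give sufficient conditions for them to eliminate quantifiers.
Elimination cannot solve our problem. A client of
$\exists\alpha.(1\to\alpha)\times(\alpha\times\alpha\to1)$ who has obtained
$n$ abstract values can call the second function in $n^2$ ways. In a
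finitary monomorphic type, each move enables a fixed set of new moves, and
the counting argument of \cite{Cl} rests on this fact. To our knowledge,
neither a decision procedure nor an undecidability result was known for
polymorphic types with state.

We work in a call-by-value System F with references, $\Fr$, and compare
closed types without reference types. Our results are these.
\emph{(1)} Two types are isomorphic if and only if their trees of plays are
computably isomorphic (Theorem~\ref{thm:trees}).
\emph{(2)} Without lists, these trees have finite presentations, and a tree
determines its minimal presentation up to renaming
(Theorem~\ref{thm:cover}). This is the polymorphic counterpart of the
forest theorem of Laurent and Clairambault.
\emph{(3)} Isomorphism of types built from
$0,1,+,\times,\to,\forall,\exists$ is \emph{decidable}
(Theorem~\ref{thm:dec}).
\emph{(4)} With lists, it is \emph{$\Sigma^0_3$-complete}
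(Theorem~\ref{thm:undec}). Even at rank one, there is no complete effective
theory of the kind found in \cite{DC93,Cl}.

The main difficulty is (2). An isomorphism with memory may translate the
same move differently each time it is played. We use the fact that a move
only creates resources for the \emph{other} player. A run of questions by
one player is therefore a walk in a fixed lattice, along which all
invariants are polynomial. An argument combining the Zariski topology with
a random walk shows that such walks can always be matched by a fixed
permutation of their steps (Lemma~\ref{lem:stat}).

Section~\ref{sec:lang} defines the language, and Section~\ref{sec:games}
its games. Section~\ref{sec:iso} is the combinatorial core and does not
mention types. Section~\ref{sec:syn} proves decidability and undecidability.

\section{Isomorphisms of types in $\Fr$}\label{sec:lang}

\subsection{The language $\Fr$}

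The types are
\[
A::=\alpha\mid0\mid1\mid A+A\mid A\times A\mid A\to A\mid
\forall\alpha.A\mid\exists\alpha.A\mid\lst A\mid\rf A .
\]
Terms have the usual introduction and elimination forms, with allocation,
reading and assignment of references at every type. Evaluation is
call-by-value, from left to right. Both $\lambda x.M$ and $\Lambda\alpha.M$
are values for every $M$, so a type application may have effects. This is
essentially System ReF \cite{JT}, with sums and lists in place of integers.
We write $M\cong M'$ if $C[M]$ and $C[M']$ terminate together for every
closing context $C$.

References give fixed points, and a divergent term at every type. Let
$\nat$ be the type of Church numerals. With fixed points, every partial
computable function is definable on numerals.

\subsection{Isomorphisms of types}

An \textbf{interface type} is a closed type without $\mathtt{ref}$. It is
\textbf{finitary} if it also contains no $\mathtt{list}$. Programs and
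contexts are unrestricted. The variable types $\mathtt{var}[A]$ of
\cite{Cl} are pairs of methods $(A\to1)\times(1\to A)$, so finitary
interface types include all the types treated there.

For $x:A\vdash M:B$ and $y:B\vdash N:C$, put $N\circ M=(\lambda y.N)\,M$.

\begin{defi}
Interface types $A$ and $B$ are \textbf{isomorphic}, written $A\simeq B$,
if there are $x:A\vdash M:B$ and $y:B\vdash N:A$ with $N\circ M\cong x$ and
$M\circ N\cong y$.
\end{defi}

\section{The games model}\label{sec:games}

We use an operational form of game semantics, following Laird \cite{Laird},
Lassen and Levy \cite{LL}, and Jaber and Tzevelekos \cite{JT}. We include
proofs because we need all computable strategies to be definable; compare
\cite{MT} for the monomorphic case.

\subsection{Plays and traces}

There are two players, $P$ and $O$. They introduce \emph{type names},
\emph{function names} and \emph{value names}, and a name is owned by the
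player who introduced it. A \textbf{pattern} of type $A$ for player $X$ is
built as follows.
\begin{itemize}
\item At $1$, sums, products and lists, use the usual constructors. There
is no pattern of type $0$.
\item At $\exists\alpha.B$, introduce a fresh type name for $\alpha$ and
give a pattern of type $B$.
\item At $B\to C$ or $\forall\alpha.C$, introduce a fresh function name of
that type.
\item At a type name owned by $X$, introduce a fresh value name of that
type.
\item At a type name owned by the other player, choose a value name of that
type introduced earlier.
\end{itemize}
A nonempty \textbf{play} on an interface type $A$ starts with an
\emph{initial move}, a pattern of type $A$ for $P$. Each further move is a
question or an answer. A \emph{question} by $X$ applies a function name of
the other player to a pattern of its argument type, or to a fresh type name
if its type is universal. An \emph{answer} is a pattern of the result type
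of the last unanswered question, given by the player who did not ask it.
Plays need not alternate, and are taken up to renaming. Non-initial moves
have a \textbf{label} in $\{OQ,OA,PQ,PA\}$.

A play is \emph{complete} if all its questions are answered, and
\emph{completable} if it is a prefix of a complete play. The \textbf{game
tree} $G(A)$ is the tree of completable plays. Isomorphisms of trees always
preserve the root and the labels.

A \textbf{trace} on $A\vdash B$ interleaves a play on $A$ with a play on
$B$, with disjoint names. The \emph{environment} makes the $P$-moves of $A$
and the $O$-moves of $B$, and the \emph{program} makes the others.
Environment and program alternate, starting with the initial move of $A$.
This move counts as a question answered by the initial move of $B$, and the
whole trace must be well-bracketed.

A term $x:A\vdash M:B$ defines a deterministic machine. Erase types,
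treating $\Lambda\alpha.M'$ as a function of a dummy argument. A state has
a store, a stack of evaluation contexts, and a table giving a value to each
function or value name introduced by the program. The names of the
environment are inert constants. The machine \emph{reads} a pattern by
replacing its own value names by their table entries. It \emph{writes} a
value by following its constructors, and entering in the table, under a
fresh name, each component whose type is a function type, a universal type,
or one of its own type names.

On the initial move, the machine runs $M$ with $x$ bound to the value read.
On a question, it applies the table entry to the value read. On an answer,
it resumes the top context. When the running term becomes a value, the
machine writes it as an answer. When it becomes $E[f\,V]$ with $f$ a name,
the machine pushes $E$ and writes a question. The only other possibility is
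divergence. This follows from type soundness, reading the type names of the
environment as type variables and those of the program as the types it
supplied. The \textbf{traces of $M$} are those produced by this machine.

\subsection{Full abstraction}

\begin{lem}[Composition]\label{lem:comp}
The traces of $N\circ M$ are obtained by letting the machines of $M$ and
$N$ interact on $B$ and hiding $B$. If the resulting trace is complete, so
is the hidden play on $B$.
\end{lem}
\begin{proof}
Collapse a pair of interacting states into one state. Take the union of the
stores, and replace each function or value name of $B$ by its table entry,
repeatedly. This terminates, because an entry contains only older names.
Plug the contexts waiting on $B$-questions into one another, in stack order.
The result is a state of the machine of $N\circ M$.

A reduction in either machine is a reduction of the collapse, and a move on
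$A$ or $C$ is the same move of the collapse. The initial move on $B$ is the
$\beta$-step of $(\lambda y.N)\,M$. Other moves on $B$ leave the collapse
unchanged. Only finitely many of these can occur in a row: answers consume
the stack, and a question can be followed without reduction only by a
question on an older name. So the two systems have the same visible
behaviour. Finally, a hidden question lies on the stack above a question of
the environment, and is answered before it.
\end{proof}

A \emph{strategy} is a partial function that extends traces ending with an
environment move by a program move. Its traces are those in which the
program follows it.

\begin{lem}[Definability]\label{lem:def}
Every computable strategy on $A\vdash B$ has the same traces as some term.
\end{lem}
\begin{proof}
Number names in order of introduction, and code patterns and traces by
numerals. The term keeps the current trace in a reference. It instantiates
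each of its own type names by $\nat$, and represents its own value names by
their numbers. For each type name $\alpha$ of the environment it allocates,
at the point where $\alpha$ is bound, a table
$\mathit{val}_\alpha:\rf(\nat\to\alpha)$. It also has one global table
$\mathit{call}:\rf(\nat\to\nat\to1)$.

The procedure $\mathit{loop}()$ computes and records the next move of the
strategy, diverging if there is none. If the move is an answer, it returns
the code of the pattern. If it is a question on name $i$ with code $c$, it
runs $!\mathit{call}\ i\ c$ and loops.

By induction on types, define $\dec_C$, which turns an incoming value into
the code of a pattern, and $\enc_C$, which turns a code into an outgoing
value. Both follow data constructors. At a type name of the program they
use the number of the value name. At a type name $\alpha$ of the
environment, $\dec$ stores the value in $\mathit{val}_\alpha$ under a new
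number, and $\enc$ looks it up. At an existential type, $\enc$ packs
$\nat$, while $\dec$ unpacks and allocates a table. At $C\to D$:
\begin{itemize}
\item $\dec$ gives the incoming function $g$ a new number, under which it
stores in $\mathit{call}$ the procedure ``given $c$, run $g\,(\enc_C\,c)$,
decode the result by $\dec_D$, and record that answer'';
\item $\enc$ turns the name $i$ into the function ``given $z$, record the
question on $i$ with code $\dec_C\,z$, then return
$\enc_D(\mathit{loop}())$''.
\end{itemize}
Universal types are treated like functions: $\dec$ applies $g$ to $\nat$,
and $\enc$ produces a $\Lambda\alpha$ whose body first allocates
$\mathit{val}_\alpha$. All code that mentions $\alpha$ lies in the scope of
its table, so these definitions are well typed.

The required term records $\dec_A\,x$ and returns
$\enc_B(\mathit{loop}())$. By induction on traces, the recorded trace is
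the actual trace, the tables contain the names of the environment, and the
active calls of $\mathit{loop}$ correspond to its unanswered questions. So
the term follows the strategy.
\end{proof}

\begin{prop}[Full abstraction]\label{prop:fa}
Terms $x:A\vdash M,M':B$ are observationally equivalent if and only if they
have the same complete traces.
\end{prop}
\begin{proof}
Suppose that $M$ has a complete trace that $M'$ lacks.
Lemma~\ref{lem:def} gives a term $z:A\to B\vdash K:1$ that calls $z$ once,
plays the environment's part of this trace and returns, diverging on any
deviation. By Lemma~\ref{lem:comp}, $(\lambda z.K)(\lambda x.[-])$
separates $M$ from $M'$.

Conversely, $C[M]$ terminates if and only if
$(\lambda z.C[z\,x];())(\lambda x.M)$ does, since the two runs differ only
by administrative $\beta$-steps. By Lemma~\ref{lem:comp}, this depends only
on the complete traces of $\lambda x.M$. Different calls of $\lambda x.M$
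share no location or name. So these traces are the well-bracketed
interleavings of complete traces of $M$.
\end{proof}

\subsection{Isomorphisms and zig-zag traces}

The next proof adapts the zig-zag argument of \cite{Laurent,Cl}.

\begin{thm}\label{thm:trees}
For interface types, $A\simeq B$ if and only if there is a computable
isomorphism $G(A)\to G(B)$.
\end{thm}
\begin{proof}
Let $u$ and $v$ be plays on $A$ and $B$ of the same length, with the same
labels. Let $z(u,v)$ be the trace that lists their moves in pairs, the
environment's move first. The traces of the identity that end with a
program move are the $z(u,u)$.

Let $\phi$ be a computable isomorphism. Its inverse is computable, as
$G(A)$ is recursively enumerable. The traces $z(u,\phi u)$ and
$z(\phi u,u)$ define computable strategies, hence terms $M$ and $N$. By
Lemma~\ref{lem:comp}, both composites have the complete traces of the
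identity. So $A\simeq B$.

Conversely, let $M$ and $N$ be inverse. By Proposition~\ref{prop:fa},
$N\circ M$ has the trace $z(u,u)$ for every $u\in G(A)$, and similarly for
$M\circ N$. Relate $u\in G(A)$ to $v\in G(B)$ if $z(u,v)$ is a trace of $M$
and $z(v,u)$ is a trace of $N$. The empty plays are related.

Let $u,v$ be related, and let $um\in G(A)$ with $m$ a $P$-move. In
$N\circ M$, the machine of $M$ must respond to $m$ by a move $n$ on $B$: a
move on $A$ would be visible, and would not be the copy of $m$. The
interaction extends to a complete one, so $vn\in G(B)$. The same reasoning
for $M\circ N$ shows that $N$ responds to $n$ directly on $A$. Returning to
$N\circ M$, we see that this response is $m$. By symmetry, $m\mapsto n$ is
a bijection between the $P$-moves extending $u$ and $v$. The $O$-moves are
treated in the same way, with $N$ receiving $m$ first.

If $m$ is a non-initial question, it is pending when $n$ is played on the
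other side, so $n$ is not an answer. By symmetry, $m$ and $n$ have the same
label. Thus $um$ and $vn$ are related, and the relation is an isomorphism.
It is computed by running the machines.
\end{proof}

\section{Isomorphisms of game trees}\label{sec:iso}

\subsection{Rule systems}

An \textbf{arena} is a finite rooted tree of \emph{kinds}. Each non-root
kind has a label in $\{OQ,OA,PQ,PA\}$. Some non-root leaves are \emph{frame
kinds}, and the other kinds are \emph{ordinary}. A \textbf{position} is a
finite rooted tree of \emph{nodes}, with a map to the ordinary kinds that
preserves root and parents. Homomorphisms of positions preserve root,
parents and kinds; they need not be injective.

Let $v$ be a node of $s$, and let $a$ be a child of its kind. The pair
$(v,a)$ is a \textbf{site} of $s$ if $a$ is ordinary, and a \textbf{frame}
otherwise. Its parent is $v$, and its label is that of $a$. For a site
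$x=(v,a)$, the position $s+x$ has one more child of $v$ of kind $a$.

\begin{defi}
A \textbf{system} is an arena with a finite family of \emph{rules}
$(R,x,f)$, where $R$ is a position, $x$ is a site of $R$ and $f$ is a frame
of $R$. The label of the rule is that of $x$. The nodes of $R$ are
\emph{inputs}, and $x$ is an \emph{output}. In a question rule, $f$ is an
output with the same label as $x$. In an answer rule, $f$ is an input with
the question label of the other player. We require the \emph{polarity
condition}: a non-root node of $R$ that is not the parent of an input
belongs to the player who does not play the rule.
\end{defi}

A \emph{configuration} $(s;\gamma)$ is a position with a stack of its
frames. A \emph{move} is a rule with a homomorphism $h:R\to s$. A question
leads to $(s+hx;\,hf\cdot\gamma)$. An answer requires
$\gamma=hf\cdot\gamma'$, and leads to $(s+hx;\gamma')$. Let $T(s;\gamma)$
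be the labelled tree of all sequences of moves, and let
$T(s)=T(s;\epsilon)$. The tree $T(\sA)$ of a system $\sA$ is that of the
one-node position. \emph{From now on, equality of trees means isomorphism.}
Two facts will be used often.
\begin{itemize}
\item $T(s;\gamma)$ determines $T(s)$: cut every branch when its answers
first outnumber its questions. We call this \emph{forgetting the stack}.
\item Adding leaves of one player to $s$ does not change the moves of that
player at $(s;\gamma)$. This follows from the polarity condition.
\end{itemize}

A sequence of moves is \emph{balanced} if its questions and answers match
like brackets. A system is \textbf{live} if some balanced sequence from the
root uses every rule, and every non-root kind is the kind of an output.

\begin{lem}\label{lem:live}
\emph{(1)} In a live system, let $(s;\gamma)$ be a configuration and let
$s'$ extend $s$. Some balanced sequence leads from $(s;\gamma)$ to a
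position extending $s'$. Consequently, after a suitable balanced sequence,
any given frame can be pushed, or the top frame can be answered.

\emph{(2)} From any system one can compute a live system whose tree
consists of the prefixes of balanced sequences of the original one.
\end{lem}
\begin{proof}
(1) It suffices to add a node at one site $(v,a)$. Take a balanced sequence
from the root using all rules, and a node $u$ of kind $a$ in its final
position $W$. Replay it from $(s;\gamma)$, composing each move with a
homomorphism from the part of $W$ built so far. This homomorphism sends the
proper ancestors of $u$ to the path ending in $v$, and every other node to
the node created when it is replayed. Then $u$ is replayed at $(v,a)$. For
the last assertion, every frame kind has a question rule and an answer
rule, and we extend the position until the rule applies.

(2) Keep the rules used in balanced sequences from the root, and the kinds
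they output. Concatenating such sequences shows that the result is live. By
(1), its tree is the required one. A sequence of rules can be played from
the root exactly when the frame kinds match like brackets and the kind of
each non-root input node was output earlier. For sufficiency, always use
the first node of each kind. So the rules to keep can be found by
reachability in a pushdown automaton.
\end{proof}

All systems are live for the rest of this section. Let $\Act(s)$ be the
following multiset of sites of $s$. It contains the output site of each
question at $s$, and, if that question pushes $f$, the output site of each
answer at $(s;f)$. Its elements are the \textbf{active} sites.
Homomorphisms preserve activity. By Lemma~\ref{lem:live}, every site
becomes active after adding finitely many sites, each active in its turn.

\subsection{Counting}

For a finite labelled tree $D$, an \emph{experiment} of shape $D$ in a tree
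$T$ is a map $D\to T$ preserving root, edges and labels. The number of
these is an \textbf{observable} of $T$. The use of such counts goes back to
Lov\'asz \cite{Lovasz}. A homomorphism of configurations (one of positions
that maps stack to stack) transports moves, and hence experiments.

\begin{lem}\label{lem:obs}
\emph{(1)} Finitely branching trees with the same observables are
isomorphic.

\emph{(2)} Fix $D$ and the kinds of the frames in the stack. There are
finitely many configurations $R_j$ such that the experiments of shape $D$
in $T(c)$ are in bijection with $\coprod_j\Hom(R_j,c)$, naturally in $c$.
\end{lem}
\begin{proof}
(1) Observables of depth at most $k$ are closed under products. If they
separate trees of depth at most $k$, they span all functions on any finite
set of such trees. Their sums over the children with a given label then
determine the multiset of these children, cut at depth $k$. Conclude by
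induction and K\"onig's lemma.

(2) Fix the rule used on each edge of $D$. For each of its inputs, fix
whether it is sent into $c$ or to an earlier output, and to which one.
There are finitely many such choices. It remains to choose images in $c$
for finitely many nodes, subject to constraints saying that one is equal
to, or the parent of, another. Either these are inconsistent, or merging
the nodes forced to be equal gives a configuration $R_j$ whose
homomorphisms to $c$ are the solutions.
\end{proof}

A \emph{graft} at $s$ is a finite tree to be attached at a site of $s$. A
site is a one-node graft. For grafts $g=(g_1,\dots,g_r)$ and $n\in\N^r$,
let $s+ng$ have $n_i$ copies of $g_i$. The number of homomorphisms from a
fixed position into $s+ng$ is a polynomial in $n$, even if the images of
some nodes in $s$ are prescribed: classify them by the copies they meet.
Hence $n\mapsto T(s+ng;\gamma)$ is a \textbf{polynomial family}, meaning
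that all its observables are polynomials in $n$. We use this term for
tuples of trees too. Families that agree on a Zariski-dense set, for
instance for all large $n$, are equal.

We view positions as finite subtrees of the tree $U$ that has countably
many nodes at each site. Consider an identity such as $T(s+x)=T(s+y)$. If
it holds for all extensions $s$ of some position, it holds for all $s$
containing the parents of the sites and frames involved. Indeed, an
unwanted leaf can be replaced by $n\ge1$ copies, and then by $0$ copies, by
polynomiality. We call this \textbf{shrinking}.

\begin{lem}[Separation]\label{lem:sep}
Let $F_j$ be finitely many polynomial families and $p_j$ polynomials.
Suppose that the formal sum $\sum_jp_j(n)[F_j(n)]$ vanishes whenever all
coordinates of $n$ are large. Then $\sum_{F_j=F}p_j=0$ for every family
$F$. In particular this holds at $n=0$.
\end{lem}
\begin{proof}
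The points at which distinct families take distinct values are Zariski
dense.
\end{proof}

\begin{lem}\label{lem:ext}
Let $g$ and $g'$ be families of grafts at $s$ and $t$, possibly in
different systems, with $T(s+ng;\gamma)=T(t+ng';\delta)$ for all finitely
supported $n$. There is a label-preserving bijection between the moves of
$(s;\gamma)$ and of $(t;\delta)$ such that corresponding successors satisfy
the same identity.
\end{lem}
\begin{proof}
There are finitely many bijections, so we may assume that the families are
finite. Group the moves of $(s+ng;\gamma)$ by their outputs, up to
permutations of the copies. There are finitely many groups, and the
successor in each is a polynomial family. If the outputs have their parents
in $s$, the size of the group is a polynomial whose value at $0$ counts the
moves of $(s;\gamma)$ with those outputs. If an output lies in a copy of
$g_i$, the size is a polynomial divisible by $n_i$. Do the same for $t$,
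and apply Lemma~\ref{lem:sep} at $n=0$.
\end{proof}

\subsection{Minimal systems}

Sites $x,y$ with the same label are \textbf{equivalent}, written
$x\equiv y$, if $T(s+x)=T(s+y)$ for all $s$ containing their parents.
Frames $f,f'$ with the same label are equivalent if $T(s;f)=T(s;f')$ for
all such $s$. By shrinking, these are equivalence relations. They are
invariant under automorphisms of $U$.

\begin{lem}\label{lem:pers}
Sites $x,y$ of $s$ with the same label are equivalent if and only if
$T(s+kx+k'y)$ depends only on $k+k'$. In that case
$T(t+x;\gamma)=T(t+y;\gamma)$ for every configuration $(t;\gamma)$
containing their parents.
\end{lem}
\begin{proof}
The ``only if'' part is clear. Call $(t;\gamma)$ \emph{good} if the family
$T(t+kx+k'y;\gamma)$ is invariant under translation by $(1,-1)$. We assume
that $(s;\epsilon)$ is good, and show that all configurations are.

Forgetting the stack preserves goodness. So does playing a move. Indeed, by
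Lemma~\ref{lem:sep}, translation permutes the finitely many successor
families of nonzero multiplicity. Each of them is therefore periodic in
this direction, and so invariant, being polynomial.

Next, if $t$ is good and $z$ is active at $t$, then $t+nz$ is good for all
$n$. For a question, repeat it. If $z$ is output by an answer to a question
with output $z_0$, repetition and forgetting show that $t+(n+m)z_0+nz$ is
good for all $n,m\ge0$. Polynomiality allows us to put $m=-n$.

An arbitrary site $z$ of $t$ is active after adding sites $z_1,\dots,z_r$,
each active in its turn. So $t+z_1+\dots+z_r+z$ is good. We can add further
copies of $z_r$, so by polynomiality we can remove it. Removing
$z_r,\dots,z_1$ in this way shows that $t+z$ is good. Hence all extensions
of $s$ are good. Any stack can be pushed by questions in a large enough
position, and shrinking finishes the proof.
\end{proof}

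A node may have a parent on which nothing about it really depends. This
happens in \eqref{eq:yoneda}. We now detect and remove such links.

Let $b$ be a non-root kind. Its \emph{bound} children form the least set
with this property: $a$ is bound if some rule has an input of kind $a$
whose parent is also the parent of
\begin{itemize}
\item[(i)] another input, or
\item[(ii)] an output of a bound kind.
\end{itemize}
A system is \textbf{tight} if all children of non-root kinds are bound.

\begin{lem}[Hoisting]\label{lem:hoist}
From a live system that is not tight, one can compute a live system with
the same tree, the same kinds, and a smaller sum of depths of kinds.
\end{lem}
\begin{proof}
Let $H\ne\emptyset$ be the set of children of $b$ that are not bound. Make
them children of the parent of $b$. In a configuration $c$, reattach the
nodes and frames with kinds in $H$ to their grandparents, obtaining
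$\eta c$.

In a rule, let $p$ be the parent of an input with kind in $H$. Then $p$ is
the parent of no other input, and every output at $p$ has its kind in $H$.
Reattach all inputs and outputs with kinds in $H$ to their grandparents,
and delete all such $p$. The image of $p$ under a move is determined by the
image of its one input. So the moves of $c$ correspond bijectively to those
of $\eta c$, compatibly with outputs. Thus the tree and liveness are
preserved. A remaining node that was the parent of an input still is, so
the polarity condition is preserved too.
\end{proof}

\begin{lem}\label{lem:tight}
In a tight system, equivalent sites have the same parent, and so do
equivalent frames.
\end{lem}
\begin{proof}
Suppose otherwise. One of the two parents, $v$, is not an ancestor of the
other. Exchanging $v$ with a suitable sibling $v'$ in $U$ gives
$(v,a)\equiv(v',a)$ for some $a$.

Let $c_0$ be a configuration in which $v$ has a \emph{reference} child of
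each possible ordinary kind. Let it also have an extra child $u$ of kind
$a$: a leaf if $a$ is ordinary, and the only frame on the stack otherwise.
Let $c_1$ be $c_0$ with a childless sibling $v'$ added, and let $c_2$ be
$c_1$ with $u$ moved to $v'$. By assumption $T(c_1)=T(c_2)$. Folding $v'$
onto $v$ gives a homomorphism $\rho:c_2\to c_0$.

There is an injection $\Hom(R,c_2)\to\Hom(R,c_1)$: redirect to $v$ every
node that has a child sent to $u$. Observables of $c_1$ and $c_2$ agree, so
this injection is onto for each $R_j$ of Lemma~\ref{lem:obs}. In
particular, every homomorphism $R_j\to c_0$ factors through $\rho$. Hence
\emph{every experiment on $c_0$ lifts along $\rho$}. In a lift, each child
of $v$, old or new, lies over either $v$ or $v'$. Reference children lie
over $v$, and $u$ lies over $v'$.

We show that some experiment has no lift. More generally, let $u$ be a
non-reference child of $v$, either a node or the top frame, in a
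configuration reached from $c_0$. We continue the experiment so that $u$
cannot lie over $v'$, by induction on the derivation that its kind is
bound. Take the rule and the input given by that derivation. By
Lemma~\ref{lem:live}, we can extend the position, and push a frame if
needed, so as to play this rule with that input sent to $u$.

In case (ii), the output must lie over $v'$ with $u$, and the induction
hypothesis applies to it. In case (i), if the other input is a node, send
it to a reference child. Then the move has no lift. If the other input is
the frame, let the experiment branch after pushing it. One branch answers
using $u$, and the other using a reference child in place of $u$. The frame
would have to lie over both $v'$ and $v$.
\end{proof}

Call a live system \textbf{minimal} if, among live systems with the same
tree, it has the fewest kinds and then the least sum of depths.

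\begin{prop}\label{prop:min}
A minimal system is tight, and its equivalent sites, or frames, are equal.
\end{prop}
\begin{proof}
It is tight by Lemma~\ref{lem:hoist}, so we need only consider
$(v,a)\equiv(v,a')$ with $a\ne a'$.

Suppose $a$ is ordinary. Delete $a$, its descendants, and all rules with an
input among them. Replace the remaining outputs of kind $a$ by $a'$. Each
new configuration has the same moves as in the old system. By
Lemma~\ref{lem:pers}, the old and new successors have the same tree in the
old system. By induction on depth, the tree is unchanged.
Lemma~\ref{lem:live} then gives a live system with this tree and fewer
kinds, a contradiction.

Suppose $a$ is a frame kind. By Lemma~\ref{lem:ext}, the answers to $(v,a)$
and $(v,a')$ can be paired, in every position, so that their outputs are
equivalent, hence equal. So we may replace $a$ by $a'$ in question rules,
and delete $a$ with its answer rules. This is again a contradiction.
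\end{proof}

\subsection{Repeating a move}

We now show that $T(s)$ determines what happens when a site is used
repeatedly. For a finite set $I$ and a word $w\in I^*$, let $\#w\in\N^I$
count the letters of $w$. An \emph{automorphism} of $I^*$ is a bijection
preserving length and prefixes.

\begin{lem}\label{lem:stat}
Let $F,F':\CC^I\to\CC^d$ be polynomial maps, and let $\phi$ be an
automorphism of $I^*$ with $F(\#w)=F'(\#\phi w)$ for all $w$. Then
$F=F'\circ\beta$ for a permutation $\beta$ of the coordinates.
\end{lem}
\begin{proof}
\emph{A finite automaton.} Let $Z$ be the Zariski closure of the set of
pairs $(\#w,\#\phi w)$. We have $F(p)=F'(p')$ on $Z$. Each of these pairs
lies in one of the finitely many closed sets
\[
Z_\beta=\{z\mid z+(e_i,e_{\beta i})\in Z\text{ for all }i\}.
\]
So each irreducible component $Y$ of $Z$ lies in some $Z_{\beta_Y}$. Choose
a component $Y_i$ containing $Y+(e_i,e_{\beta_Yi})$. Consider the automaton
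that in state $Y$ reads $i$, writes $\beta_Yi$ and moves to $Y_i$. Start it
at a component containing $(0,0)$. It computes an automorphism $\psi$ of
$I^*$, and its state after $w$ contains $(\#w,\#\psi w)$.

\emph{Terminal states are affine.} Take a terminal strongly connected
component of the automaton. Dimension never decreases along transitions, so
its states are translates of one another. They have a common stabilizer $W$
under translation. This is an algebraic subgroup of $\CC^I\times\CC^I$,
hence a linear subspace. It contains the displacement along every cycle.
Reading a constant letter eventually produces a cycle, and so does choosing
inputs so as to write a constant letter. Hence $W$ projects onto both
factors.

Let $V$ and $V'$ be the quotients of $\CC^I$ by the linear spaces of
periods of $F$ and $F'$. For $(p,p')$ in one of our states and
$(v,v')\in W$, we have $F(p+v)=F'(p'+v')$. Thus $v$ is a period of $F$ if
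and only if $v'$ is one of $F'$, and $W$ induces a linear isomorphism
$\lambda:V\to V'$. Moreover
\[
F(v)=F'(\lambda v+p'-\lambda p)\qquad(v\in V).
\]
Since $F'$ has no nonzero period on $V'$, the vector $p'-\lambda p$ is the
same for all these points. Following a transition gives
$\lambda e_i=e_{\beta_Yi}$ in $V'$.

Let $\Theta$ be the set of affine bijections $\theta:V\to V'$ with
$F=F'\circ\theta$ whose linear part is induced by a permutation of $I$. It
is finite, since the linear part determines the translation. We have shown
that each terminal state lies over the graph of a member of $\Theta$.

\emph{Removing the translation.} Fix $\theta_0\in\Theta$. Then
$\Gamma=\theta_0^{-1}\Theta$ is a finite group of affine maps of $V$. Put
$q=\theta_0^{-1}(0)$. Let $w$ be a uniformly random word of length $k$. The
word $\psi w$ is also uniform, so $\theta_0^{-1}(\#\psi w)$ has the same
distribution as $q+\#w$. The automaton is in a terminal component after
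$w$, except with exponentially small probability. In that case
$\theta_0^{-1}(\#\psi w)$ lies in the $\Gamma$-orbit of $\#w$. So for every
$\Gamma$-invariant polynomial $h$,
\[
\mathbb{E}\,h(q+\#w)-\mathbb{E}\,h(\#w)\longrightarrow0\qquad(k\to\infty).
\]
The operator that averages a polynomial over one step is unipotent. The
left side is therefore a polynomial in $k$, and so it is identically zero.
At $k=0$ we get $h(q)=h(0)$. Invariants of a finite group separate its
orbits, so $q\in\Gamma\cdot0$. This says that some $\theta\in\Theta$ fixes
$0$, and this $\theta$ is induced by the required permutation.
\end{proof}

\begin{cor}\label{cor:blocks}
Let $F,F':(\CC^I)^r\to\CC^d$ be polynomial maps, and let $\phi$ be an
automorphism of $I^*$. Suppose that
$F(\#w_1,\dots,\#w_r)=F'(\#w'_1,\dots,\#w'_r)$ whenever
$\phi(w_1\cdots w_r)=w'_1\cdots w'_r$ and $|w_l|=|w'_l|$ for all $l$. Then
$F=F'\circ(\beta_1\times\dots\times\beta_r)$ for some permutations
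$\beta_l$.
\end{cor}
\begin{proof}
We use induction on $r$. The finite group of tuples
$(\beta_2,\dots,\beta_r)$ acts on the polynomial maps of bounded degree in
the last $r-1$ arguments. Let $J$ be a polynomial map whose fibres are its
orbits. The induction hypothesis gives
$J(F(\#w,-))=J(F'(\#\phi w,-))$ for all $w$. Lemma~\ref{lem:stat} gives
$\beta_1$ such that $F(n,-)$ and $F'(\beta_1n,-)$ are in the same orbit for
every $n$. Each group element works on a closed set of $n$, and $\CC^I$ is
irreducible. So one element works everywhere.
\end{proof}

Both statements extend to maps with infinitely many polynomial coordinates,
since there are only finitely many permutations. They therefore apply to
polynomial families of trees.

\begin{prop}\label{prop:lines}
If $T(s)=T(t)$, there is a label-preserving bijection $z\mapsto z'$ from
$\Act(s)$ to $\Act(t)$ with $T(s+kz)=T(t+kz')$ for all $k$.
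\end{prop}
\begin{proof}
\emph{Questions.} Fix a player. List the outputs of that player's questions
as $(x_i,f_i)_{i\in I}$ at $s$ and $(y_i,f'_i)_{i\in I}$ at $t$. Playing
them does not change these lists. So an isomorphism of trees restricts to
an automorphism $\phi$ of $I^*$. Forgetting stacks gives
$T(s+(\#w)x)=T(t+(\#\phi w)y)$. By Lemma~\ref{lem:stat}, after renumbering,
\begin{equation}\label{eq:q}
T(s+nx)=T(t+ny)\qquad(n\in\N^I).
\end{equation}
This proves the claim for the outputs of questions.

\emph{Stacks.} Let $f_w$ be the stack obtained by pushing the $f_i$ in the
order $w$. We construct an automorphism $\psi$ of $I^*$ with
\begin{equation}\label{eq:st}
T(s+nx;f_w)=T(t+ny;f'_{\psi w})\qquad(n\in\N^I).
\end{equation}
Given this for $w$, Lemma~\ref{lem:ext} yields a permutation $\beta$ with
\[
T(s+nx+x_i;f_i\cdot f_w)=T(t+ny+y_{\beta i};f'_{\beta i}\cdot f'_{\psi w}).
\]
Forget the stacks and use \eqref{eq:q}. Lemma~\ref{lem:pers} then gives
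$y_i\equiv y_{\beta i}$, and allows us to replace $y_{\beta i}$ by $y_i$
above. So \eqref{eq:st} holds for $wi$ and $\psi(w)\beta(i)$ when
$n_i\ge1$, and hence always. We use \eqref{eq:st} at $n=0$.

\emph{Answers.} Fix $d\ge1$, and keep only the frames with exactly $d$
answers at $s$, respectively $t$. The map $\psi$ respects this restriction.
Renumbering on the right, we again call both index sets $I$. Let $Z$ be the
set of output sites of these answers on the left. For $m\in\N^Z$, the frame
$f_i$ has the same $d$ answers at $s+m$. Let $L_i$ be the operator on
polynomials in $m$ that averages over them. The $L_i$ commute and are
unipotent. So for a polynomial $q$ and $j\in\N^I$, the expression
$L^jq=(\prod_iL_i^{j_i})q$ is polynomial in $(j,m)$.

Define \emph{tests} as follows, where $o$ ranges over observables. A test
of height $0$ is $o(T(s+m))$. A test of height $r+1$ is
\[
o(T(s+m))\cdot\prod_c\big(L^{j_{r+1}}q_c\big)(m),
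\]
where the $q_c$ are finitely many tests of height $r$, with common
parameters $j_1,\dots,j_r$. At $m=0$, a test of height $r$ is a polynomial
in $j_1,\dots,j_r$. Its value at $(\#w_1,\dots,\#w_r)$ can be read from the
tree $T(s;f_{w_1\cdots w_r})$ and the lengths $|w_l|$, by averaging over
answers. The same tests make sense on the right.

Corollary~\ref{cor:blocks} gives permutations $\beta_1,\dots,\beta_r$ under
which all tests of height $r$ agree. A level $l$ can be skipped by putting
$j_l=0$. For large $r$, many of the $\beta_l$ coincide. Hence there is a
single $\beta$ that works at every level, for tests of every height.

Now put every $j_l=e_i$. Consider the $d$-ary tree of words of answers to
$f_i$, with each node decorated by its tree $T(s+m)$. Up to powers of $d$,
the tests count maps from finite trees into it, weighted by observables of
the decorations. As in Lemma~\ref{lem:obs}(1), it is therefore isomorphic
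to the decorated tree of $f'_{\beta i}$. A last application of
Lemma~\ref{lem:stat} pairs the answers to $f_i$ with those to
$f'_{\beta i}$ so that $T(s+kz)=T(t+kz')$.
\end{proof}

\begin{cor}\label{cor:pebble}
Suppose $T(s+ng)=T(t+ng')$ for all $n$, and let $z$ be active at $s$. There
is a site $z'$ active at $t$, with the same label, such that
$T(s+ng+kz)=T(t+ng'+kz')$ for all $n$ and $k$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:lines} at each $n$. Multiplicities in
$\Act(s+ng)$ count homomorphisms from the position of a question rule, or
from the positions of two rules glued along a frame. They are thus
polynomial. Conclude as in Lemma~\ref{lem:ext}, by separation at $n=0$.
\end{proof}

\subsection{Extraction of a covering}

\begin{defi}
A \textbf{covering} $\pi:\sA\to\sC$ is a map on kinds that preserves the
root, parents, labels, and the distinction between ordinary and frame
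kinds, with the following property. For every configuration $c$, there is a
bijection from the moves of $c$ to those of $\pi c$ that acts as $\pi$ on
outputs. Here $\pi c$ has the same nodes as $c$, with kinds renamed.
\end{defi}

A covering induces a computable isomorphism $T(\sA)\to T(\sC)$. Coverings
resemble the lumpings of species used to reduce reaction networks
\cite{CTTV}. The next theorem says that, after hoisting, they account for
every equality of trees.

\begin{thm}\label{thm:cover}
Let $\sA$ be live and tight, let $\sC$ be minimal, and suppose
$T(\sA)=T(\sC)$. Then there is a covering $\sA\to\sC$. If $\sA$ is minimal,
it is an isomorphism of arenas.
\end{thm}
\begin{proof}
We first define $\pi$ on a growing subtree $K$ of the ordinary kinds,
starting with the root. A \emph{$K$-position} is one with all its kinds in
$K$. We maintain
\begin{equation}\label{eq:inv}
T(s)=T(\pi s)\qquad\text{for every $K$-position $s$.}
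\end{equation}
The sites of a $K$-position may have kinds outside $K$. Call a site of $s$
\emph{visible} if it is active at some $K$-position $s'\supseteq s$, and a
site of $\pi s$ visible if it is active at $\pi s'$ for some such $s'$. A
list $x$ of sites of $s$ \emph{matches} a list $y$ of sites of $\pi s$ if
they have the same labels and
\[
T(s'+kx)=T(\pi s'+ky)
\]
for all vectors $k$ and all $K$-positions $s'\supseteq s$. By shrinking,
this does not depend on $s$. For matching lists, Lemma~\ref{lem:pers} shows
that $x_i\equiv x_j$ if and only if $y_i\equiv y_j$.

\medskip\noindent\emph{Step 1. If $x$ matches $y$ and $z$ is a visible site
of $s$, then $(x,z)$ matches $(y,z')$ for a visible site $z'$ of $\pi s$.
The same holds with the two sides exchanged.}

The point is that $z'$ is a site of $\pi s$ itself, although it may only
become active later. Choose finitely many grafts $g$, with kinds in $K$,
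such that $z$ is active at $s+g$. Include enough grafts that, for each site
$z'$ of $\pi s$, any failure of the identity for $(x,z)$ and $(y,z')$ is
witnessed at some $s+ng$.

Fix $n$ with positive coordinates. Apply Corollary~\ref{cor:pebble}
repeatedly at $s+ng$ and $\pi(s+ng)$, starting from $x$ and $y$, until all
active sites on both sides have been listed. By Lemma~\ref{lem:pers}, this
gives a bijection between the $\equiv$-classes of active sites on the two
sides. It preserves the label of a class, and its function
\[
(k,k_0)\longmapsto T(s+ng+kx+k_0z_0),
\]
where $z_0$ is any member of the class.

By Lemma~\ref{lem:tight}, each class has a well-defined parent. Whether it
contains an active site does not depend on $n$, since homomorphisms fold
the copies onto one and embed that one back. So a class whose parent is in
$s$ occurs once, and a class whose parent is in a copy of $g_i$ occurs
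$n_i$ times. Apply Lemma~\ref{lem:sep} with these multiplicities, at $n=0$.
The family of $z$ must also be the family of a class with its parent in
$\pi s$. By the choice of $g$, an active member $z'$ of this class is as
required.

\medskip\noindent\emph{Step 2. For every $K$-position $s$ there are
matching lists containing all visible sites of $s$ and of $\pi s$, in which
corresponding sites have the same parent.}

Add the nodes of $s$ one at a time. After adding $v$, use Step 1 to list
its visible sites on both sides. The partner of such a site cannot be at an
older node. It would already be listed, and our site would then be
equivalent to a site at an older node, contrary to Lemma~\ref{lem:tight}.

\medskip\noindent\emph{Step 3. Extending $K$.}

Suppose some ordinary kind is outside $K$. In a sequence from the root
using all rules, take the first output site with a kind $a\notin K$. The
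parent $b$ of $a$ is in $K$, and all sites of kind $a$ are visible. In a
$K$-position, colour each node $v$ of kind $b$ by the kind of the partner
of $(v,a)$ in Step 2.

For every $K$-position $s_0$, a large enough $K$-position contains a copy
of $s_0$ on which the colour is constant. This is the pigeonhole principle,
applied at each level from $b$ up to the root. There are finitely many
colours, so one colour $a'$ occurs for all $s_0$. By shrinking,
\[
T\Big(s_0+\sum_vk_v(v,a)\Big)=T\Big(\pi s_0+\sum_vk_v(v,a')\Big)
\]
for all $s_0$ and $k$. This is \eqref{eq:inv} for $K\cup\{a\}$, with
$\pi a=a'$. So $\pi$ extends to all ordinary kinds.

\medskip\noindent\emph{Step 4. Every extension of $\pi s$ is the image of
an extension of $s$.}

Let $y$ be active at $\pi s$. Apply Corollary~\ref{cor:pebble}, using as
grafts all sites of $s$ and their images. It gives a site $z$ of $s$ with
$T(\pi s+n\,\pi z+ky)=T(s+(n+k)z)$. Thus $y\equiv\pi z$, and $y=\pi z$ by
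Proposition~\ref{prop:min}. Every site becomes active after adding active
sites, so every site of $\pi s$ is an image. Iterate.

\medskip\noindent\emph{Step 5. Frames.}

Lemma~\ref{lem:ext} pairs the questions at $s$ with those at $\pi s$ so
that their outputs $(x,f)$ and $(y,f')$ satisfy
$T(s'+x;f)=T(\pi s'+y;f')$ for all $s'\supseteq s$. Forgetting the stack
and using Step 4 gives $y\equiv\pi x$, so $y=\pi x$. By shrinking,
\begin{equation}\label{eq:fr}
T(s';f)=T(\pi s';f')\qquad\text{for all $s'$ containing both parents.}
\end{equation}
By Step 4 and Proposition~\ref{prop:min}, at most one $f'$ satisfies
\eqref{eq:fr} for a given $f$. By liveness, every $f$ has one. This
correspondence commutes with automorphisms of $U$.

Let $v$ and $v'$ be the parents of $f$ and $f'$. If $v'$ is not on the path
from the root to $v$, an automorphism fixes $f$ and moves $f'$, contrary to
uniqueness. If $v$ is not on the path to $v'$, an automorphism fixes $f'$
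and moves $v$. This makes two frames with different parents equivalent,
contrary to Lemma~\ref{lem:tight}. So $v=v'$. The kind of $f'$ depends only
on that of $f$, and we define $\pi$ on frame kinds accordingly.

The covering condition now holds for questions. For answers, apply
Lemma~\ref{lem:ext} to \eqref{eq:fr}. Paired answers have outputs $x$ and
$y$ with $y\equiv\pi x$, hence $y=\pi x$.

Finally, suppose that $\sA$ is minimal. Siblings with the same image give
equivalent sites or frames, so $\pi$ is injective. It is surjective by
Step 4 and liveness.
\end{proof}

\begin{cor}\label{cor:dec}
For live systems $\sA$ and $\sB$, it is decidable whether $T(\sA)=T(\sB)$.
If so, there is a computable isomorphism.
\end{cor}
\begin{proof}
Make both systems tight by Lemma~\ref{lem:hoist}. By
Theorem~\ref{thm:cover}, their trees are equal if and only if they cover a
common system.

Whether a map on kinds is a covering is decidable. We must compare numbers
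of moves with given label, input frame and outputs, the outputs being read
in the target. Let $D$ bound the number of nodes in the rules of both
systems. The image of a move is a subposition with at most $D$ nodes, and
it contains the parents of the outputs and of the input frame. By M\"obius
inversion over subpositions, it suffices to compare the numbers on
positions with at most $D$ nodes.

So equality of trees is semi-decidable, by searching for a common covering.
Inequality is semi-decidable because the trees are computable and finitely
branching.
\end{proof}

\section{Syntactic isomorphisms}\label{sec:syn}

\subsection{Application to finitary types}

\begin{lem}\label{lem:type}
A finitary interface type $A$ has finitely many initial moves. For each of
them, one can compute a live system whose tree is the subtree of $G(A)$
below that move.
\end{lem}
\begin{proof}
A \emph{shape} is a pattern with its names replaced by empty slots. A type
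without lists has finitely many shapes. Take the shape of the initial move
as the root kind. For each kind and each of its slots of type $B\to C$ or
$\forall\alpha.C$, add the following children: one frame kind, a question
kind for each shape of $B$ (just one for a universal type), and an answer
kind for each shape of $C$. The types get smaller, so this arena is finite.

A play determines a configuration. Its nodes are the moves. The parent of a
question, and also of its answer, is the move that introduced the function
name. The stack lists the frames of the unanswered questions.

We regard the type name of a type application as introduced at the answer.
This is harmless, since no name has a type mentioning it before then. We
discard answer shapes that would need a value of this type. Each type name
used by a move is now introduced at that move or at an ancestor of it,
whose kind is determined by the kind of the move.

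Given its kind and its parent $v$, a move is determined by the old value
names that it chooses. A value name of type $\alpha$ is specified by a kind
$c$ of the owner of $\alpha$, a slot of $c$ of that type, and a node of
kind $c$ at or below the node that introduced $\alpha$. Make one rule for
each choice of these kinds and slots. Its position consists of a path from
the root to $v$ and, for each required name, a separate path from the node
introducing $\alpha$ down to kind $c$. The site and the frame of the rule
are at $v$. Moves of this system correspond bijectively to moves of the
game.

A non-root node that is not the parent of an input supplies either a value
name or the function name being called. So it belongs to the other player,
which is the polarity condition. Now apply Lemma~\ref{lem:live}(2).
\end{proof}

\begin{thm}\label{thm:dec}
Isomorphism of finitary interface types is decidable.
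\end{thm}
\begin{proof}
$G(A)$ and $G(B)$ are isomorphic exactly when their initial moves can be
paired so that the subtrees are isomorphic. By Lemma~\ref{lem:type} and
Corollary~\ref{cor:dec}, this is decidable, and it implies that a
computable isomorphism exists. Apply Theorem~\ref{thm:trees}.
\end{proof}

The terms of Lemma~\ref{lem:def} use lists only if the interface does. So
the theorem also holds for the language with no lists at all.

\subsection{Isomorphisms in the presence of $\mathtt{list}$}

With lists, a single move can supply any number of abstract values. A sum
of products of abstract types then evaluates a polynomial at these numbers.
Comparing sets of values of polynomials is an old source of undecidability,
used by Rabin and by Hack \cite{Hack} for vector addition systems. We nest
three such comparisons.

Let $N=\lst1$. A \emph{polynomial type} $p$ is built from type variables by
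$0,1,+,\times$, and we identify it with a polynomial over $\N$. Put
\[
p\tr A=p\to N\times A,\qquad\Ex\alpha.A=\exists\alpha.\,\lst\alpha\times A,
\]
and consider types built from $1$ by $+$, $\times$, $\mathtt{list}$,
$p\tr-$ and $\Ex\alpha$. In their games, only $O$ asks questions. All
values of type $\alpha$ are supplied when $\alpha$ is introduced. If their
numbers are $n$, a function of type $p\tr A$ offers exactly $p(n)$
questions, all with the same answers.

We describe these games by objects of finite rank. A \emph{state} is a
finite multiset of thunks, and a \emph{thunk} is a nonempty set of states.
Given numbers $n$ for its free variables, a type denotes a nonempty set of
states:
\begin{gather*}
\den1=\{0\},\qquad\den{A+B}=\den A\cup\den B,\qquad
\den{A\times B}=\{\sigma+\tau\mid\sigma\in\den A,\ \tau\in\den B\},\\
\den{p\tr A}=\{p(n)\cdot\den A\},\qquad
\den{\Ex\alpha.A}=\bigcup_{a\in\N}\den A_{\alpha=a}.
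\end{gather*}
Here $p(n)\cdot\den A$ is $p(n)$ copies of the thunk $\den A$. The set
$\den{\lst A}$ consists of the finite sums of members of $\den A$.

A state $\sigma$ defines a tree $H(\sigma)$. Each occurrence of a thunk in
the current state gives one question, which pushes that thunk. Each member
$\tau$ of the top thunk gives countably infinitely many answers, which pop
it and add $\tau$ to the state. The tree $G(N\times A)$ has infinitely many
initial moves leading to $H(\sigma)$ for each $\sigma\in\den A$, and no
others. The factors $N$ provide the infinite multiplicities.

\begin{lem}\label{lem:state}
The tree $H(\sigma)$ determines $\sigma$.
\end{lem}
\begin{proof}
Define truncations by $\sigma_0=0$, and let $\sigma_{k+1}$ be the multiset
of the sets $\{\tau_k\mid\tau\in\theta\}$, for $\theta$ occurring in
$\sigma$. Truncation is additive, with values in a free commutative monoid.
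We show by induction that $H(\sigma)$ determines $\sigma_k$. If this holds
for $k$, then for each question $\theta$ its answers determine the set
$\{\sigma_k+\tau_k\mid\tau\in\theta\}$. Cancelling $\sigma_k$ gives
$\sigma_{k+1}$. States of finite rank are separated by their truncations.
\end{proof}

\begin{thm}\label{thm:undec}
Isomorphism of interface types is $\Sigma^0_3$-complete.
\end{thm}
\begin{proof}
Observational equivalence is $\Pi^0_2$, so isomorphism is $\Sigma^0_3$.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every
recursively enumerable relation on $\N$ is the projection of the set of
solutions of a polynomial equation. Hence it is $\Sigma^0_3$-hard to
decide, given polynomials $p,q$ over $\N$, whether
\begin{equation}\label{eq:s3}
\exists a\ \forall b\ \exists\vec c\quad p(a,b,\vec c)=q(a,b,\vec c).
\end{equation}
Let $X=1\tr1$ and $Y=1\tr X$. The thunks $\mathsf x=\den1$,
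$\mathsf y=\den X$ and $\mathsf z=\den Y$ are distinct. For polynomial
types $r,r'$, put
\[
D(r,r')=(\beta\tr Y)\times
\Big(1\tr\big(\lst(X\times Y)+(r\tr1)\times(r'\tr X)\big)\Big).
\]
When $\beta,r,r'$ have the values $b,k,l$, this type denotes the single
state $b\,\mathsf z+\mathsf d(k,l)$, where
\[
\mathsf d(k,l)=\{i\,\mathsf x+i\,\mathsf y\mid i\in\N\}\cup
\{k\,\mathsf x+l\,\mathsf y\}.
\]
All the thunks $\mathsf d(k,k)$ are equal. There are no other equalities
among the $\mathsf d(k,l)$, and none of them is $\mathsf z$. Now put
\begin{align*}
J&=\Ex\beta\,\kappa\,\mu.\
 \big(D(\kappa,\kappa+\mu+1)+D(\kappa+\mu+1,\kappa)\big),\\
S(\alpha)&=J+\Ex\beta\,\vec\gamma.\
 D\big(p(\alpha,\beta,\vec\gamma),q(\alpha,\beta,\vec\gamma)\big),\\
S_*&=J+\Ex\beta.\ D(0,0).
\end{align*}
The set $\den J$ consists of all $b\,\mathsf z+\mathsf d(k,l)$ with
$k\ne l$. Therefore
\begin{equation}\label{eq:p2}
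\den{S(a)}=\den{S_*}\iff
\forall b\ \exists\vec c\ \ p(a,b,\vec c)=q(a,b,\vec c).
\end{equation}
We claim that \eqref{eq:s3} holds if and only if $A\simeq B$, where
\[
A=N\times\Ex\alpha.\big(1\tr S(\alpha)\big),\qquad
B=N\times\Big(\big(\Ex\alpha.\,(1\tr S(\alpha))\big)+(1\tr S_*)\Big).
\]
If $A\simeq B$, then by Theorem~\ref{thm:trees} and Lemma~\ref{lem:state}
the two games have the same initial states. So $\den{S_*}=\den{S(a)}$ for
some $a$, which gives \eqref{eq:s3}.

Conversely, let $a_0$ witness \eqref{eq:s3}. Each thunk in the two games
comes with a computable \emph{index}: one of $\mathsf x,\mathsf y,\mathsf
z$, or a pair $(k,l)$, or a number $a$, or $*$. Identify $(k,k)$ with
$(0,0)$, and $*$ with $a_0$. Each initial move or answer then has a
computable multiset of indices. The initial moves of $A$ and $B$ realize
the same multisets, each infinitely often. By \eqref{eq:p2}, so do the
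answers to any two questions with the same index. Enumerate these moves,
and pair the $i$-th move having a given multiset on one side with the
$i$-th such move on the other. Pair the new questions that they offer
according to their indices. This defines a computable isomorphism
$G(A)\to G(B)$, so $A\simeq B$.
\end{proof}

Nested quantifiers are not needed for undecidability. A type
$(\exists\vec\alpha.C)\to1$ with $C$ quantifier-free is the reading in
$\Fr$ of the rank-one scheme $\forall\vec\alpha.\,C\to1$, when types are
passed together with the argument.

\begin{cor}\label{cor:rank1}
Isomorphism is $\Pi^0_2$-hard on the types $(\exists\vec\alpha.C)\to1$ with
$C$ quantifier-free. In particular, no recursively enumerable proof system
derives exactly the isomorphisms between these types, or exactly the
non-isomorphisms.
\end{cor}
\begin{proof}
Consider $(N\times S(0))\to1$ and $(N\times S_*)\to1$. The quantifiers in
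the arguments can be moved to the front, which only adds unused type names
to the plays. Below a first question with state $\sigma$, the edges
labelled $PQ$ and $OA$ form $H(\sigma)$ with the players exchanged. So an
isomorphism implies $\den{S(0)}=\den{S_*}$. The converse follows by pairing
indices as above. By \eqref{eq:p2}, this condition is $\Pi^0_2$-hard.
\end{proof}

\section{Conclusion}

With polymorphism and higher-order references, isomorphism of finitary
interface types is decidable, although parametricity identifies types of
very different shapes. Adding lists makes it as hard as its definition
allows. A tool that searches a polymorphic, stateful library modulo
observational isomorphism must therefore be incomplete.

Several questions remain. Our normal forms are rule systems, and we do not
know an equational presentation on types themselves. The decision procedure
treats type application as a call of its own. It does not cover
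value-restricted schemes $\forall\alpha.\,A\to B$ in which $\alpha$ occurs
on both sides and no effect may occur at instantiation. Finally, we have
not treated interfaces that expose locations, where references can disclose
information about types \cite{JT}.

\end{document}
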